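# $N=1$ Duals for $Spin(11)$ and $Spin(12)$ and Their Quantum Global Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct magnetic duals for $N=1$ supersymmetric $Spin(12)$ and $Spin(11)$ gauge theories with one spinor, no superpotential, and any number of vectors from the s-confining value upward. We prove that the electric and magnetic superconformal indices are equal, with all fugacities kept. Along flat directions the duality generates dual pairs for the smaller $Spin$ groups with 32 spinor components, and the index identity descends to them. In most of these pairs only part of the global symmetry is visible in the magnetic Lagrangian.

## 1. Introduction

Seiberg duality [2] is well understood for classical groups with fundamental matter. Much less is known when spinors or exceptional groups are involved. The basic examples are those of Pouliot and Strassler [3], who related $Spin(7,8,10)$ theories to $SU$ theories with a symmetric tensor.

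Distler and Karch [1] placed these models in a chain of theories connected by the Higgs mechanism, with the exceptional groups and $Spin(11),Spin(12),\dots$ above them. Going down from $Spin(10)$, they found dual pairs whose full global symmetry appears only in the quantum magnetic theory (see also [4]). Their attempts to go up the chain gave inconsistent models. Using self-duality, they proposed exceptional pairs for a few fixed numbers of flavors.

The $Spin(10)$ duality was later extended to several spinors [5]. For $Spin(12)$ with one spinor, the confining phase with up to 7 vectors is known [6,8], and self-dualities have been proposed at special numbers of vectors [9]. The same holds for $Spin(11)$, with one vector fewer [6,7,9]. Cho [7] and Maru [8] posed the general duals as an open problem, and we know of no solution. The index identities for theories with spinors were formulated as conjectures in [11].

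In this paper we move two steps up the chain. We give duals for:

- $Spin(12)$ with a spinor and $n\ge7$ vectors, with magnetic group $SU(n-5)\times Sp(4)$;
- $Spin(11)$ with a spinor and $m\ge6$ vectors, with magnetic group $SU(m-4)\times Sp(2)$;
- the smaller $Spin$ groups reached from these along vector flat directions.

Here $Sp(2r)$ has rank $r$. What we prove is the exact equality of the indices. The equivalence of the full infrared theories is a conjecture, as it is for other Seiberg dualities. We do not obtain duals for $F_4$, $E_6$ or $E_7$.

Section 2 presents the dual pair and the theorem. Section 3 gives the proof, using one integral that is evaluated in the Appendix. Section 4 treats the derived dualities, and Section 5 concludes.

## 2. Duality in $Spin(12)$ with a Spinor

Let $p,q$ be the fugacities of the index [10], and put $h=\sqrt{pq}$ and $K=n-5$. The last column of each table gives the weight with which a field enters the index. The flavor fugacities obey
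$$s^4\,v_1\cdots v_n=h^{n-6}.\tag{2.1}$$
The gauge fugacities are $z$ for $Spin(12)$, $x$ for $Sp(4)$, and $y$ for $SU(K)$, normalized by $y_1\cdots y_K=h$. The spinor weights $\sigma\in\{\pm\frac12\}^6$ have an even number of minus signs.

| | $Spin(12)$ | $SU(n)$ | $U(1)$ | $U(1)_R$ | weight |
|---|---|---|---|---|---|
| $V$ | 12 | $n$ | $-4$ | $1-\frac6n$ | $vz^{\pm1}$ |
| $\Psi$ | 32 | 1 | $n$ | 0 | $sz^\sigma$ |

$$\updownarrow$$

| | $SU(K)$ | $Sp(4)$ | $SU(n)$ | $U(1)$ | $U(1)_R$ | weight |
|---|---|---|---|---|---|---|
| $S$ | Sym | 1 | 1 | 0 | $\frac2K$ | $yy$ |
| $Q$ | $\bar K$ | 1 | $\bar n$ | 4 | $\frac6n-\frac1K$ | $h/(vy)$ |
| $P$ | $K$ | 4 | 1 | $-n$ | $1+\frac1K$ | $hyx^{\pm1}/s$ |
| $r_0$ | $\bar K$ | 1 | 1 | 0 | $1-\frac1K$ | $h/y$ |
| $r_\pm$ | $\bar K$ | 1 | 1 | $\pm2n$ | $1-\frac1K$ | $hs^{\pm2}/y$ |
| $F$ | 1 | 4 | $n$ | $n-4$ | $1-\frac6n$ | $svx^{\pm1}$ |
| $F_0$ | 1 | 4 | 1 | $-n$ | 0 | $x^{\pm1}/s$ |
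| $M$ | 1 | 1 | Sym | $-8$ | $2-\frac{12}n$ | $vv$ |
| $L$ | 1 | 1 | $\bar n$ | 4 | $1+\frac6n$ | $pq/v$ |
| $X$ | 1 | 1 | 1 | $4n$ | 0 | $s^4$ |

The magnetic superpotential is
$$W=MQSQ+\det S+FPQ+r_0Sr_0+r_+Sr_-+F_0P(r_++Xr_-)+LFF_0 .$$

The cubic $SU(K)$ anomaly is $(K+4)+4-n-3=0$, and $Sp(4)$ has an even number, $2n-4$, of fundamentals. The eight terms of $W$ and the two gauge anomalies leave exactly the $U(1)\times U(1)_R$ shown.

The continuous 't Hooft anomalies match. Take a general R-symmetry, with $R(\Psi)=r$ and $R(V)=1-a$, where $a=(6+4r)/n$. Both theories then give
$$SU(n)^3:\ 12,\qquad SU(n)^2R:\ -12a,\qquad R:\ -38-16r,\qquad R^3:\ 66+32(r-1)^3-12na^3 .$$

The quantum numbers suggest the following map for the basic invariants of [6,8].

Mesons:
$$VV\leftrightarrow M,\qquad \Psi^4\leftrightarrow X,\qquad \Psi^2V^2\leftrightarrow FF .$$
Baryons:
$$\Psi^2V^6\leftrightarrow Q^{n-6}r_-,\qquad \Psi^4V^6\leftrightarrow Q^{n-6}r_0 .$$

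To write the indices, take $0<p,q<1$ and define
$$\Gamma(x)=\prod_{j,l\ge0}\frac{1-p^{j+1}q^{l+1}/x}{1-p^jq^lx},\qquad \theta(x)=\prod_{j\ge0}(1-p^jx)(1-p^{j+1}/x).$$
These satisfy $\Gamma(x)\Gamma(pq/x)=1$ and $\Gamma(qx)=\theta(x)\Gamma(x)$. We use the following shorthand.

- A list written without an index inside $\Gamma$ means the product over its entries, and $\pm$ means the product over both signs. Thus $\Gamma(vz^\pm)=\prod_{j,a}\Gamma(v_jz_a)\Gamma(v_j/z_a)$.
- $\Gamma_<(cyy)=\prod_{a<b}\Gamma(cy_ay_b)$, and $\Gamma_\le$ also includes $a=b$.
- $\int_G$ is the average over the maximal torus with weight $\kappa^{{\rm rk}\,G}\big/\big(|W_G|\prod_\alpha\Gamma(z^\alpha)\big)$. Here $\alpha$ runs over the roots and $\kappa=\prod_{j\ge1}(1-p^j)(1-q^j)$.
- In $\int_{SU(N);Y}$ the $N$ variables have equal moduli and product $Y$.

The two indices are
$$I_E^{(n)}=\int_{Spin(12)}\Gamma(vz^\pm)\prod_\sigma\Gamma(sz^\sigma),\qquad 
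I_M^{(n)}=\Gamma(s^4)\int_{Sp(4)}\Gamma(x^\pm/s)\,\mathcal M_n(v;x,s^2),$$
where
$$\mathcal M_n(v;x,u)=\Gamma_\le(vv)\,\Gamma\big(\tfrac{pq}v\big)\,\Gamma(svx^\pm)\int_{SU(K);h}\Gamma_\le(yy)\,\Gamma\big(\tfrac h{vy}\big)\Gamma\big(\tfrac{hyx^\pm}s\big)\Gamma\big(\tfrac hy\big)\Gamma\big(\tfrac{hu^\pm}y\big).$$
For $|s|>1$ the $x$ contours are unit circles. For $|s|<1$ they are deformed, within $|s|^2<|x|<|s|^{-2}$, to keep the pole $1/s$ inside and the pole $s$ outside.

**Theorem.** *Let $n\ge7$ and $0<|s|<1$, and let $p,q$ be sufficiently small. Let $D_n$ be the set of $v$ obeying (2.1) and $h^{(n-6)/(n-5)}<|v_j|<|s|$. Then*
$$I_E^{(n)}=I_M^{(n)}$$
*on $D_n$, and therefore under any analytic continuation in the fugacities.*

## 3. Equality of the Indices

We show that both indices obey the same recursion in $n$, and then compute both at $n=7$.

### 3.1 Known Integrals

We use three published identities. They hold on the standard tori when the numerator gamma functions in the integrands have arguments of modulus less than 1.

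The first two are due to Rains [12, Theorems 3.1 and 4.1]. For $2r+2m+4$ parameters $b$ with product $(pq)^{m+1}$,
$$\int_{Sp(2r)}\Gamma(bz^\pm)=\Gamma_<(bb)\int_{Sp(2m)}\Gamma(hz^\pm/b).\tag{3.1}$$
For lists $c,d$ of length $N+N'$ with $\prod c\prod d=(pq)^{N'}$,
$$\int_{SU(N);Y}\Gamma(cy)\Gamma(d/y)=\Gamma(cd)\int_{SU(N');Y\prod c}\Gamma(t/c)\,\Gamma\big(\tfrac{pq}{dt}\big).\tag{3.2}$$
The third is the type A beta integral of Spiridonov and Warnaar [13]. For nine parameters $b$ with product $pqT$ and six parameters $z$,
$$\Gamma(bz^\pm)=\Gamma_<(bb)\int_{SU(7);T}\Gamma_<\big(\tfrac{pq}{tt}\big)\,\Gamma(b/t)\,\Gamma(tz^\pm).\tag{3.3}$$

We also need the standard residue at a pinched contour,
$$\lim_{b_1b_2\to1}\frac1{\Gamma(b_1b_2)}\int_{Sp(2r)}\Gamma(bz^\pm)=\prod_{i\ge3}\Gamma(b_ib_1^{\pm})\int_{Sp(2r-2)}\prod_{i\ge3}\Gamma(b_iz^\pm),\tag{3.4}$$
and the duplication formula
$$\Gamma(x^2)=\Gamma(Ux),\qquad U=(\pm1,\pm\sqrt p,\pm\sqrt q,\pm h).$$

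### 3.2 Removing a Vector

The electric index is an integral of $\Gamma(vz^\pm)$ against a function that depends on neither $v$ nor $n$. The magnetic index turns out to have the same form.

**Lemma.** *Let $v\in D_n$, $|u|=|x_1|=|x_2|=1$ and $p,q<|s|^2$. There is a function $f$, independent of $v$ and $n$, such that*
$$\mathcal M_n(v;x,u)=\int_{Sp(12)}\Gamma(vz^\pm)\,f(z;x,u).$$

*Proof.* Let $U_1=(-1,-h)$ for odd $n$ and $U_1=(1,-1,-h)$ for even $n$. Let $U_2$ be $U$ with $U_1$ and $h$ removed. Then $\prod U_1=h$ and $\prod U_2=pq$. Put $2\ell=K+|U_1|-4$.

First we deconfine the off-diagonal part of $S$, following the idea of Berkooz [14]. Duplication and (3.1) with $m=0$ give
$$\Gamma_\le(yy)\,\Gamma(h/y)=\frac{\Gamma(U_2y)}{\Gamma_<(U_1U_1)}\int_{Sp(2\ell)}\Gamma(yw^\pm)\,\Gamma(U_1w^\pm).$$

Next we apply (3.2) to the $y$ integral, with $c=(w^\pm,U_2,hx^\pm/s)$ and $d=(h/v,hu^\pm)$. Both lists have length $K+7$, and their products are $h^6/s^4$ and $h^8s^4$. Writing $t=h/\tau$ and using $\Gamma(hu^\pm w^\pm)=1$, the $y$ integral becomes
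$$\Gamma\big(\tfrac{hw^\pm}v\big)\Gamma\big(\tfrac{hU_2}v\big)\Gamma\big(\tfrac{pqx^\pm}{sv}\big)\Gamma(hU_2u^\pm)\Gamma\big(\tfrac{pqu^\pm x^\pm}s\big)
\int_{SU(7);s^4}\Gamma\big(\tfrac{hw^\pm}\tau\big)\Gamma\big(\tfrac h{U_2\tau}\big)\Gamma\big(\tfrac{sx^\pm}\tau\big)\Gamma(v\tau)\Gamma(u^\pm\tau).$$

The $w$ integral now has the $2\ell+16$ parameters $(h/\tau,h/v,U_1)$, with product $(pq)^7$. By (3.1) and $\Gamma(\pm hz^\pm)=1$, it equals
$$\Gamma_<\big(\tfrac{pq}{\tau\tau}\big)\Gamma\big(\tfrac{pq}{v\tau}\big)\Gamma_<\big(\tfrac{pq}{vv}\big)\Gamma\big(\tfrac{hU_1}\tau\big)\Gamma\big(\tfrac{hU_1}v\big)\Gamma_<(U_1U_1)\int_{Sp(12)}\Gamma(\tau z^\pm)\Gamma(vz^\pm)\Gamma(-z^\pm).$$

Cancel all pairs of the form $\Gamma(a)\Gamma(pq/a)$. Apart from $\Gamma(vz^\pm)$, the remaining dependence on $v_j$ is
$$\Gamma(v_j^2)\,\Gamma(hU/v_j)=\Gamma(v_j^2)\,\Gamma(pq/v_j^2)=1 .$$
What is left is
$$f=\Gamma(-z^\pm)\Gamma(hU_2u^\pm)\Gamma\big(\tfrac{pqu^\pm x^\pm}s\big)\int_{SU(7);s^4}\Gamma_<\big(\tfrac{pq}{\tau\tau}\big)\Gamma\big(\tfrac h{U_2\tau}\big)\Gamma\big(\tfrac{hU_1}\tau\big)\Gamma\big(\tfrac{sx^\pm}\tau\big)\Gamma(u^\pm\tau)\Gamma(\tau z^\pm).$$
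Moving the entry $1$ between $U_1$ and $U_2$ does not change $f$, because $\Gamma(hu^\pm)=1$. So $f$ is independent of $n$.

Since $|\tau|=|s|^{4/7}$, all the modulus conditions hold, except for the symplectic parameters $\pm1$. These are reached by dominated convergence, because the double zeros of the symplectic weight cancel their poles. $\square$

Now let $n\ge8$, and use (3.3) with $b=(v_1,\dots,v_8,h)$ and $T=v_1\cdots v_8/h$. Any family $I^{(n)}(v)$ of integrals of $\Gamma(vz^\pm)$ against a fixed function then satisfies
$$I^{(n)}(v)=\Gamma_<(bb)\int_{SU(7);T}\Gamma_<\big(\tfrac{pq}{tt}\big)\,\Gamma(b/t)\;I^{(n-1)}(t_1,\dots,t_7,v_9,\dots,v_n).\tag{3.5}$$

To check the contours, take all $|v_j|$ of order $h^\rho$, with $\rho=(n-6)/n$. Then $|t_i|$ is of order $h^{\rho-6/(7n)}$, and
$$0<\rho-\frac6{7n}<\rho<\frac{n-7}{n-6}.$$
For small $h$, therefore, (3.3) applies and $(t,v_9,\dots,v_n)\in D_{n-1}$.

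Thus (3.5) holds for $I_E$ on an open subset of $D_n$. By the Lemma it also holds there for $\mathcal M_n$ when $|u|=|x_b|=1$. For $\sqrt h<|s|^3$, both sides are holomorphic in the annuli $|s|^3<|u|<|s|^{-3}$ and $|s|^2<|x_b|<|s|^{-2}$. We may therefore set $u=s^2$ and integrate over $x$, which proves (3.5) for $I_M$.

Since $D_n$ is connected, the Theorem follows by induction from the case $n=7$.

### 3.3 Seven Vectors

We claim that for $n=7$ both indices equal
$$\Pi(v)=\Gamma(s^4)\,\Gamma_\le(vv)\,\Gamma_<(s^2vv)\,\Gamma\big(\tfrac hv\big)\,\Gamma\big(\tfrac h{s^2v}\big).\tag{3.6}$$
This is the index of the confined spectrum found in [6,8]. The electric statement is proved in the Appendix.

On the magnetic side $y_1y_2=h$, so $\Gamma_\le(yy)=1$. Consider the more general integral
$$Z=\int_{Sp(4)}\Gamma(cx^\pm)\Gamma(svx^\pm)\int_{SU(2);h}\Gamma\big(\tfrac{hyx^\pm}s\big)\Gamma\big(\tfrac h{vy}\big)\prod_{l=1}^3\Gamma\big(\tfrac{d_l}y\big),$$
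subject to $cs^5\prod v=h$ and $cs\,d_1d_2d_3=h^3$. At the point
$$c=1/s,\qquad (d_1,d_2,d_3)=(h/s^2,\,h,\,hs^2)\tag{3.7}$$
we have $I_M^{(7)}=\Gamma(s^4)\Gamma_\le(vv)\Gamma(pq/v)\,Z$.

Start near $|s|=h^{0.6}$, $|c|=h^{0.1}$, $|v_j|=h^{-0.3}$, with equal $|d_l|$. There the next two steps hold on the standard tori.

By (3.1), the $Sp(4)$ integral equals
$$\Gamma(csv)\,\Gamma_<(s^2vv)\,\Gamma(hvy)\,\Gamma\big(\tfrac{chy}s\big)\,\Gamma\big(\tfrac{h^3}{s^2}\big)\int_{Sp(2)}\Gamma\big(\tfrac{h\xi^\pm}c\big)\Gamma\big(\tfrac{h\xi^\pm}{sv}\big)\Gamma\big(\tfrac{s\xi^\pm}y\big).$$
The factor $\Gamma(hvy)$ cancels $\Gamma(h/(vy))$. Also $\Gamma(chy/s)=\Gamma(d_4/y)$, where $d_4=cpq/s$.

The $y$ integral is then (3.1) with $r=1$, $m=0$ and parameters $(s\xi^\pm,d_1,\dots,d_4)/\sqrt h$. Evaluating it gives
$$Z=\Gamma(csv)\,\Gamma_<(s^2vv)\prod_{l<l'\le4}\Gamma\big(\tfrac{d_ld_{l'}}h\big)\int_{Sp(2)}\Gamma\big(\tfrac{h\xi^\pm}{sv}\big)\prod_{l=1}^3\Gamma(b_l\xi^\pm),\qquad b_l=\frac{sd_l}h .$$

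The region where the definition of $Z$ converges is convex in the logarithms of the moduli. It contains the points (3.7) with $|s|$ slightly larger than 1, and we continue to them.

The constraints give $\Gamma(d_3d_4/h)=1/\Gamma(b_1b_2)$, while $b\to(1/s,s,s^3)$. By (3.4), this factor times the $\xi$ integral tends to
$$\Gamma(h/v)\,\Gamma\big(h/(s^2v)\big)\,\Gamma(s^2)\,\Gamma(s^4).$$
The other five factors $\Gamma(d_ld_{l'}/h)$ multiply to $1/(\Gamma(s^2)\Gamma(s^4))$. Finally, $\Gamma(csv)=\Gamma(v)$ cancels $\Gamma(pq/v)$.

Hence $I_M^{(7)}=\Pi$. Continuation to $|s|<1$ produces the contour of Section 2. Together with the Appendix, this proves the Theorem.

## 4. Derived Dualities

### 4.1 $Spin(11)$ with a Spinor

A vev for $V^n$ breaks $Spin(12)$ to $Spin(11)$ and leaves $m=n-1$ vectors. In the index this is the limit $v_n\to1$, where one of the $z_a$ is pinched at $1$:
$$I_E^{(n)}\sim\Gamma(v_n^2)\prod_{j\le m}\Gamma(v_j)\;I_{Spin(11)} .$$
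On the magnetic side the same prefactor comes from the components $M^{jn}$.

The poles of $F^n$ and $F_0$ pinch the $Sp(4)$ integral, and $L_n$ contributes $1/\Gamma(v_n)$. Formula (3.4) therefore reduces $Sp(4)$ to $Sp(2)$ and produces
$$\Gamma(s^2v)\,\Gamma(v)\,\Gamma(hy)\,\Gamma(hy/s^2).$$
The last three factors cancel $L$, $r_0$ and $r_+$. The field $Q_n$ takes the place of $r_0$.

For $m\ge6$ and $s^4v_1\cdots v_m=h^{m-5}$ we obtain
$$I_{Spin(11)}=\Gamma(s^4)\Gamma_\le(vv)\Gamma(s^2v)\int_{Sp(2)}\Gamma(svx^\pm)\int_{SU(m-4);h}\Gamma_\le(yy)\Gamma\big(\tfrac h{vy}\big)\Gamma\big(\tfrac{hyx^\pm}s\big)\Gamma\big(\tfrac hy\big)\Gamma\big(\tfrac h{s^2y}\big).$$
The right side is the index of the following theory.

| | $SU(m-4)$ | $Sp(2)$ | $SU(m)$ | weight |
|---|---|---|---|---|
| $S$ | Sym | 1 | 1 | $yy$ |
| $Q$ | $\overline{m-4}$ | 1 | $\bar m$ | $h/(vy)$ |
| $P$ | $m-4$ | 2 | 1 | $hyx^{\pm1}/s$ |
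| $r_0,\ r_-$ | $\overline{m-4}$ | 1 | 1 | $h/y,\ h/(s^2y)$ |
| $F$ | 1 | 2 | $m$ | $svx^{\pm1}$ |
| $M,\ Y,\ X$ | 1 | 1 | Sym, $m$, 1 | $vv,\ s^2v,\ s^4$ |

A superpotential that preserves exactly the required continuous symmetries is
$$W=MQSQ+\det S+FPQ+r_0Sr_0+Xr_-Sr_-+YQSr_- .$$

Each of the seven types of invariant found by Cho [7] has a partner with the same charges:
$$VV\leftrightarrow M,\quad \Psi^4\leftrightarrow X,\quad \Psi^2V\leftrightarrow Y,\quad \Psi^2V^2\leftrightarrow FF,$$
$$\Psi^2V^5\leftrightarrow Q^{m-5}r_-,\quad \Psi^4V^5\leftrightarrow Q^{m-5}r_0,\quad \Psi^2V^6\leftrightarrow Q^{m-6}r_0r_- .$$

### 4.2 Further Flat Directions

A vev of rank $k<n$ for $M$ breaks the electric group to $Spin(12-k)$. The magnetic theory acquires the term $\langle M\rangle QSQ$, which preserves $SU(n-k)\times SO(k)$.

The index identity descends to all these theories. As $v_{n-1}v_n\to1$, one $z_a$ is pinched at $v_n^{\pm1}$. The electric index then tends to that of the next even $Spin$ group, multiplied by
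$$\Gamma(v_{n-1}v_n)\,\Gamma(v_n^{\pm2})\prod_{j\le n-2}\Gamma(v_jv_n^{\pm}).$$
This is exactly the contribution of the corresponding components of $M$. We divide both sides of the Theorem by it and take the limit. For odd $k$ we finish with one limit $v_j\to1$, as in Section 4.1.

The symmetries acting on the spinors compare as follows, leaving out the common $U(1)\times U(1)_R$.

| gauge group | spinors | electric | manifest magnetic |
|---|---|---|---|
| $Spin(10)$ | $1+1$ | $U(1)$ | $SO(2)$ |
| $Spin(9)$ | 2 | $SU(2)$ | $SO(3)$ |
| $Spin(8)$ | $2+2$ | $SU(2)^2\times U(1)$ | $SO(4)$ |
| $Spin(7)$ | 4 | $SU(4)$ | $SO(5)$ |
| $Spin(6)$ | $4+4$ | $SU(4)^2\times U(1)$ | $SO(6)$ |
| $Spin(5)$ | 8 | $SU(8)$ | $SO(7)$ |
| $Spin(4)$ | $8+8$ | $SU(8)^2\times U(1)$ | $SO(8)$ |
| $Spin(3)$ | 16 | $SU(16)$ | $SO(9)$ |

Each entry has twice as many spinors as the corresponding one in [1]. Other duals for these smaller groups can be derived from [5]. Ours come with a proven index identity for the manifest symmetry.

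From $Spin(8)$ downward, part of the symmetry must be a quantum symmetry in the sense of [1]. Consider the spinor mesons. They descend from $\Psi^2V^2$ and $\Psi^2V^6$, with every vector replaced by its vev:

| | $\Psi\Psi$ | $FF$ | $Q^{n-6}r_-$ |
|---|---|---|---|
| $Spin(6)$ | 16 | 15 | 1 |
| $Spin(5)$ | 28 | 21 | 7 |
| $Spin(4)$ | $28+28$ | 28 | 28 |
| $Spin(3)$ | 120 | 36 | 84 |

The hidden generators thus have to rotate mesons of one magnetic gauge factor into baryons of the other.

### 4.3 Mass Perturbations

A mass for the last vector of $Spin(11)$ forces $\langle Q_mSQ_m\rangle\neq0$, which breaks $SU(m-4)$ to $SU(m-5)$. Along the broken color direction, the components of $Q_j$, $P$ and $r_-$ pair up with $M^{jm}$, $F^m$ and $Y^m$. The component of $r_0$ gets a mass from $r_0Sr_0$. For $m\ge7$ the result is the dual with $m-1$ flavors.

For $Spin(12)$ the same mechanism works, with the components of $r_+$ and $r_-$ pairing up. At tree level it leaves one additional neutral singlet, $L_n$, of R-charge 1. The symmetries allow a mass for this field, and it does not contribute to the index. We have not shown that the mass is generated.

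## 5. Conclusions

We have extended the Pouliot–Strassler chain to $Spin(11)$ and $Spin(12)$. We proved equality of the indices for all numbers of vectors from the s-confining value upward, and for the derived pairs with quantum global symmetries.

Several questions remain open. We have not matched the full quantum chiral rings. In particular, $L$ has no electric partner and must be removed by the magnetic dynamics.

Our recursion for an orthogonal group of rank $r$ starts from a confining theory with $r+1$ vectors. $Spin(13)$ and $Spin(14)$ s-confine with only 4 and 5 vectors [6], so they need a different starting point.

The $E_6$ and $E_7$ self-dualities of [1,16] have been questioned on the basis of discrete anomalies and operator maps [17]. Our results do not settle them.

## Appendix: The Electric Index for Seven Vectors

Write $J(t)=I_E^{(7)}(t)$ and $T=t_1\cdots t_7$. We prove that $J=\Pi$ for $s^4T=h$ and $|s|,|t_i|<1$. The strategy is a first-order difference equation followed by a normalization, as used for other root systems by Gustafson and by Ito and Noumi [15].

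Let $[x]=x^{-1/2}\theta(x)$, regarded as a function of $\log x$. It obeys
$$[1/x]=[e^{2\pi i}x]=-[x],\qquad [px]=-p^{-1/2}x^{-1}[x].\tag{A.1}$$
The vector multiplet contributes $\Delta_p\Delta_q$. Here $\Delta_p=\prod_{\alpha>0}[z^\alpha]$, and $\Delta_q$ is the same product with $p$ replaced by $q$.

In A.1 and A.2 we take generic $t$ with $|t_i|<1$ and $s^4T=h/q$. Let $\langle\varphi\rangle$ denote the electric integral with $\varphi$ inserted. With $E_i=\prod_a[t_iz_a^\pm]$ we have
$$J(\dots,qt_i,\dots)=t_i^6\langle E_i\rangle .$$

### A.1 A Vanishing Integral

Put $a=\sqrt q\,z_1$ and $b=\sqrt q\,z_2$, and define
$$g_0=[a][b]\,\theta(\sqrt p\,a/b),\qquad g_1=(ab)^{-1/2}\theta(-a)\theta(-b)\theta(-\sqrt p\,a/b).$$
Let $g=g_1-{\rm const}\cdot g_0$, with the constant chosen so that $g(t_1,t_2)=0$. The function $g(z_1,z_2)$ is symmetric, and it is invariant under
$$\iota:(z_1,z_2)\mapsto\big(1/(qz_2),\,1/(qz_1)\big).$$
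It changes sign under $z_1\to e^{2\pi i}z_1$, and
$$g(pz_1,z_2)=p^{-1}q^{-1/2}z_2z_1^{-2}\,g(z_1,z_2).$$

So $g(z,t_2)$ is a theta function of degree two with one known zero. This fixes it up to normalization:
$$g(z,t_2)=C\,\frac{[qt_2^2]}{\theta(ht_2)}\,[z/t_1]\,\theta(hzt_1/t_2).\tag{A.2}$$
Evaluating at $z=q^{-1/2}$, where $g_0$ vanishes, gives
$$C=-\frac{\theta(-1)}{[\sqrt q\,t_1][\sqrt q\,t_2]\,\theta(\sqrt p\,t_1/t_2)},$$
which is symmetric in $t_1,t_2$.

Now set
$$A=\prod_{i=1}^7[t_iz_1][t_iz_2]\prod_{\sigma_1=\sigma_2=1/2}[sz^\sigma],\qquad
\varphi=\frac{(z_1z_2)^{1/2}\,g\,A}{[z_1z_2]}\prod_{j=3}^6\frac{[t_1z_j^\pm][t_2z_j^\pm]}{[z_1z_j^\pm][z_2z_j^\pm]} .$$
We claim that $\langle\varphi\rangle=0$. Let $G$ be the product of the matter gamma functions, and let $\omega=qz_1z_2$. Up to a constant, the integrand is a product of three factors.

1. The first is $GA\,\omega^{11/2}$. Up to a constant, this is $G$ with the argument multiplied by $q$ for every weight $\mu$ with $(\mu,e_1+e_2)=1$. It is $\iota$-invariant and has no poles for $1\le|z_1|=|z_2|\le1/q$.
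2. The second is $\omega^{-5}\Delta_q$. It is odd under $\iota$, because the sixteen roots $e_{1,2}\pm e_j$ produce a factor $\omega^{-8}$ and the root $e_1+e_2$ produces $-\omega^{-2}$.
3. The third is $\Delta_p\varphi/(A\omega^{1/2})$. It is entire and $\iota$-invariant.

The map $\iota$ sends the contour to $|z_1|=|z_2|=1/q$, and we can move it back without crossing poles. Hence $\langle\varphi\rangle=-\langle\varphi\rangle$, as claimed.

### A.2 The Difference Equation

Under shifts of $\log z$ by $2\pi i\beta$ or by $\beta\log p$, with $\beta$ in the root lattice, $\varphi$ transforms like $E_i$. It suffices to check this on generators using (A.1).

- For $\beta=e_j\pm e_l$ with $j,l\ge3$, the multiplier of the $p$-shift comes from the spinor factor and equals $p^{-2}z^{-2\beta}$.
- For $\beta=e_1+e_3$, the multiplier of $\varphi/g$ is $p^{-1/2}(s^4T)^{-1}z_2^{-1}z_3^{-2}$. Combined with that of $g$, it again gives $p^{-2}z^{-2\beta}$. The case $e_2+e_3$ is the same.

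In each case the signs produced by the $2\pi i$ shift cancel.

The function $\varphi$ is invariant under the stabilizer of $e_1+e_2$ in the Weyl group. Let $R=\sum_\lambda\varphi_\lambda$ be the sum of its images, one for each root $\lambda$. Then $\langle R\rangle=0$.

The function $R$ is entire. Its possible poles are simple and lie on the divisors $[z^\alpha]=0$. These are mirrors of reflections that leave $R/E_1$ invariant, so the residues vanish.

Moreover, $R$ vanishes on the locus $z_1=t_1$, $z_2=t_2$. Every term with $\lambda\ne e_1+e_2$ contains $[t_1/z_1]$ or $[t_2/z_2]$, and the remaining term contains $g(t_1,t_2)$.

These properties force
$$R=c_1E_1+c_2E_2 .$$
To see this, decompose $R$ under three commuting involutions: $z_6\to e^{2\pi i}z_6$, $z_6\to pz_6$ (with the multiplier of $E_i$ removed), and $z_6\to1/z_6$. Each component still vanishes on the locus. Each is a symmetric theta function of degree two in every variable, with definite characteristic and parity.

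For each of the three nontrivial characteristics, the one-variable space contains one even and one odd function. The component is then a multiple of a product $\prod_a\vartheta(z_a)$. Such a product does not vanish on the locus for generic $t$, so the multiple is zero.

For the trivial characteristic, the one-variable space is two-dimensional, so the symmetric functions of six variables form a space of dimension 7. Restriction to the locus maps it onto the analogous space in four variables, of dimension 5. The kernel is therefore spanned by $E_1$ and $E_2$.

To find $c_1$, evaluate $R$ at
$$z=(\eta,t_2,t_3,t_4,t_5,1/t_6),\qquad \eta=s^2t_2\cdots t_6=\frac h{qs^2t_1t_7}.$$
Here $E_2=0$, and $sz^{\sigma_0}=1$ for $\sigma_0=\frac12(-,+,+,+,+,-)$.

A term $\varphi_\lambda$ survives only if $\lambda$ involves $e_2$ and pairs non-positively with each of $-e_2,\dots,-e_5$, $e_6$ and $\sigma_0$. This leaves only $\lambda=e_1+e_2$. Its spinor factor is $\prod_{j=3}^6[\eta/t_j][s^2t_2t_j]$. Using (A.2),
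$$c_1=-C\,\frac{(\eta t_2)^{1/2}\,[t_7\eta]\,\theta(h\eta t_1/t_2)\,[qt_2^2]}{[t_1/t_2]\,\theta(ht_2)}\prod_{i=2}^7[t_2t_i]\prod_{j=3}^6[s^2t_2t_j].$$

Since $\theta(p/x)=\theta(x)$, we have $\theta(t_7\eta)=\theta(hs^2t_1)$ and $\theta(h\eta t_1/t_2)=\theta(s^2t_2t_7)$. Therefore
$$c_1=\frac{C'\,t_2^{-6}\,\nu_2}{[t_1/t_2]},\qquad 
\nu_i=\frac{\theta(t_i^2)\,\theta(qt_i^2)}{\theta(ht_i)\,\theta(hs^2t_i)}\prod_{j=3}^7\theta(t_it_j)\,\theta(s^2t_it_j),$$
where $C'\neq0$ is symmetric in $t_1,t_2$. Exchanging $t_1$ and $t_2$ gives $c_2$.

The relation $\langle R\rangle=0$ now reads
$$\nu_2\,J(qt_1,t_2,\dots)=\nu_1\,J(t_1,qt_2,\dots).\tag{A.3}$$
By $\Gamma(qx)=\theta(x)\Gamma(x)$, the product $\Pi$ satisfies the same equation.

Fix $s$ and $q$, and take $p$ small. Then $J/\Pi$ is holomorphic in a region around $|t_i|=|T|^{1/7}$ that contains a fundamental domain for the shifts $(t_i,t_j)\to(qt_i,t_j/q)$. By (A.3) it is invariant under these shifts, so it is independent of $t$. Analytic continuation gives $J=c(s)\,\Pi$ for all $p$, with $c$ possibly depending on $p$ and $q$.

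### A.3 The Normalization

Let $s,t_1,\dots,t_6$ approach the unit circle, with phases that are generic subject to
$$\epsilon^2:=s^2t_1\cdots t_6\to1 .$$
Then $t_7\to h/s^2$.

The contour can be pinched only where a positive combination of the weights of the singular factors vanishes. By genericity, the corresponding product of fugacities must be a power of $\epsilon^2$. So all of $t_1,\dots,t_6$ take part, and the pinch points form the Weyl orbit of the point
$$z_a=t_a,\qquad s(z_1\cdots z_6)^{1/2}=\epsilon\to1 .$$

At each such point, the singular part is the sixfold residue at $z_a=t_a$. The sum over the orbit and the six residues cancel the prefactor $\kappa^6/|W|$. The spin torus covers the $z$ torus twice, so the singular factor is $\frac12\Gamma(\epsilon)\sim\Gamma(\epsilon^2)$.

The vectors and the roots contribute
$$\prod_{a\le b\le6}\Gamma(t_at_b)\prod_{a\le6}\Gamma(t_7t_a^\pm)\Big/\prod_{a<b\le6}\Gamma\big(1/(t_at_b)\big).$$
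The spinor weights with two, four and six minus signs contribute $\Gamma(1/(t_at_b))$, $\Gamma(s^2t_at_b)$ and $\Gamma(s^2)$. Hence
$$\frac J{\Gamma(\epsilon^2)}\to\Gamma(s^2)\prod_{a\le b\le6}\Gamma(t_at_b)\prod_{a<b\le6}\Gamma(s^2t_at_b)\prod_{a\le6}\Gamma(t_7t_a^\pm).$$

In $\Pi$, the singular factor is $\Gamma(h/(s^2t_7))=\Gamma(\epsilon^2)$. At $t_7=h/s^2$ we also have
$$\Gamma(s^4)\Gamma(t_7^2)=1,\quad \Gamma(s^2t_7t_a)\Gamma(h/t_a)=1,\quad \Gamma(h/t_7)=\Gamma(s^2),\quad \Gamma\big(h/(s^2t_a)\big)=\Gamma(t_7/t_a).$$
So $\Pi/\Gamma(\epsilon^2)$ has the same limit.

The contour deformation continues $c(s)$ analytically across an arc of the unit circle, and $c=1$ on that arc. Therefore $c\equiv1$ and $J=\Pi$. $\square$
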